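\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{^\star}
\newcommand{\sgn}{\mathsf{sign}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ind}[1]{1\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hh}{\widehat{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]

\title{How many labelers do you need?\\
The computational value of non-aggregated labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many datasets collect several labels per example and publish one. We show that this step can make a tractable learning problem intractable, and we determine what each label is worth to a polynomial-time learner. We assume that the Bayes classifier is linear; the covariate distribution and the instance-dependent noise are otherwise arbitrary. Given $m$ conditionally i.i.d.\ labels per example, the best factor within which an efficient learner can approximate the Bayes risk is an explicit constant: $2$ for two labels, about $1.22$ for three, and $1+\Theta(m^{-2})$ in general. For every $m$ up to the dimension $d$, the best excess risk has order $m^{-1/2}\min\{m,\log d\}^{-3/2}$. In contrast, after majority vote, or any other rule reducing each example's votes to one label, no efficient learner beats random guessing by a constant, even if the Bayes risk is arbitrarily small. The lower bounds hold under the subexponential hardness of learning with errors, and unconditionally for statistical query algorithms. The two-label guarantee extends to any number of classes under order-preserving noise.
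\end{abstract}

\section{Introduction}

A dataset builder who holds several noisy labels for an example must decide whether to release them or to merge them into one. Cheng, Asi, and Duchi~\cite{CAD} analyze this decision when $m$ labelers share a linear classifier. For Gaussian covariates in fixed dimension, a well-specified fit to all the labels has asymptotic variance of order $1/m$. A fit to the majority vote has variance of order $1/\sqrt m$, but it keeps this rate when the link function is wrong. They leave open whether every aggregation strategy must lose to the raw labels, and what happens in high dimension and in finite samples.

Their results, and later ones of Cheng and Duchi~\cite{CD}, suggest that raw labels help when one can model the labelers, while cleaned labels are safer when one cannot. We study the extreme case in which nothing is known about the links or the covariates. Statistically, cleaning does little harm here: minimizing the number of errors against the majority vote gives excess risk $\epsilon$ from $O(d/\epsilon^2)$ examples. The difficulty is computational, and for efficient learners the comparison reverses. Two raw labels suffice to predict a labeler as well as a second labeler does. The majority vote of any number of labelers does not suffice to beat a coin toss.

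\subsection{Problem formulation}

We observe i.i.d.\ copies of $(X,Y)$, where $X\in\R^d$ and the labels $Y=(Y_1,\dots,Y_m)\in\{\pm1\}^m$ are independent given $X$. Let $\Delta_j(x)=\E[Y_j\mid X=x]$.

\begin{assumption}\label{ass:linear}
There is $\theta\opt\in\R^d$ such that, almost surely, $\ip{\theta\opt}{X}\ne0$ and $\Delta_j(X)\ip{\theta\opt}{X}\ge0$ for every $j$.
\end{assumption}

Thus $h\opt(x)=\sgn\ip{\theta\opt}{x}$ is a Bayes classifier for every labeler. This includes the model of~\cite{CAD}, where $\Delta_j(x)=2\sigma_j(\ip{\theta\opt}{x})-1$ for a link $\sigma_j$ that crosses $1/2$ at the origin. We call the labelers \emph{identical} if all the $\Delta_j$ equal one function $\Delta$. This is the case when the labelers of each example are drawn independently from a common pool.

\paragraph{Error measures.}
The risk of a classifier is $R(h)=\frac1m\sum_j\P(h(X)\ne Y_j)$. With $R\opt=R(h\opt)$,
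\begin{equation}\label{eq:excess}
R(h)-R\opt=\frac1m\sum_{j=1}^m\E\big[|\Delta_j(X)|\,\ind{h(X)\ne h\opt(X)}\big].
\end{equation}
We consider two guarantees, each required to hold on every problem in the model:
\begin{enumerate}[label=(E.\roman*),leftmargin=6em,itemsep=0pt]
\item approximation factor $\rho$: \quad $R(\hh)\le\rho R\opt+\epsilon$;
\item excess risk $\beta$: \quad $R(\hh)\le R\opt+\beta+\epsilon$.
\end{enumerate}

\paragraph{Learners.}
In statements about running time, $X$ has integer coordinates, and polynomial dependence on their bit length is implicit. A learner is \emph{efficient} if it runs in time $\poly(d)$ and, with probability at least $2/3$, returns a classifier that meets the guarantee and can be evaluated in time $\poly(d)$. The classifier need not be linear. A value of $\rho$ or $\beta$ is \emph{achievable} if an efficient learner exists for every fixed $\epsilon>0$.

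We compare learners that see $Y$ with learners that see cleaned data. A \emph{cleaning rule} is a map $A:\{\pm1\}^m\to\{-1,+1,\mathsf{discard}\}$ that never discards a unanimous vote. It may be randomized, with rational probabilities. The \emph{cleaned data} are i.i.d.\ draws of $(X,A(Y))$ conditional on $A(Y)\ne\mathsf{discard}$. Majority vote, weighted votes, and keeping only the examples with enough agreement are all cleaning rules.

\subsection{Summary of results and implications}

Let $T_k$ be the Chebyshev polynomial of degree $k$, and define
\begin{equation}\label{eq:constants}
\omega_k(t)=\frac{1+T_k(1+2t)}{2},\qquad
\beta_m=\max_{0\le t\le1}\frac{t}{\omega_m(t)},\qquad
1-\frac1{\rho_m}=\max_{0\le t\le1}\frac{2t}{(1+t)\,\omega_{m-1}(t)}.
\end{equation}
Since $\omega_k(\sinh^2v)=\cosh^2(kv)$, we have $\beta_m\sim c_0/m^2$ and $\rho_m-1\sim2c_0/m^2$, where $c_0=\max_x x^2/\cosh^2x\approx0.439$. Table~\ref{tab:main} summarizes our results for fixed $m$.

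\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Data & Best factor & Best excess risk\\
\midrule
Cleaned labels, any rule and any $m$ & $\infty$ & $1/2$\\
$m$ raw labels, distinct labelers & $m/(m-1)$ & $1/(2m)$\\
$m$ raw labels, identical labelers & $\rho_m$ & $\beta_m$\\
\qquad $m=2$ & $2$ & $0.125$\\
\qquad $m=3$ & $1.220$ & $0.052$\\
\qquad $m=5$ & $1.055$ & $0.018$\\
\qquad $m=10$ & $1.011$ & $0.004$\\
\bottomrule
\end{tabular}
\caption{Thresholds for efficient learning, with decimals rounded. Each finite threshold is achievable. Under Assumption~\ref{ass:lwe}, nothing smaller is.}\label{tab:main}
\end{table}

\paragraph{The exact value of $m$ labels.}
Theorem~\ref{thm:fixed} and Proposition~\ref{prop:distinct} achieve the entries of the table, and Theorem~\ref{thm:lower} shows that they are optimal. The algorithms need no bound on the noise and estimate no links. The rate $m^{-2}$ is much faster than the resolution $m^{-1/2}$ at which $m$ votes determine the class of a single example.

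\paragraph{A change of rate at $\log d$ labelers.}
For identical labelers and $1\le m\le d$, the best excess risk in polynomial time has order
\begin{equation}\label{eq:rate}
r(m,d)=m^{-1/2}\min\{m,\log d\}^{-3/2}
\end{equation}
(Theorems~\ref{thm:growing} and~\ref{thm:lower}). To attain it, it is enough to divide the labelers into $O(\log d)$ committees and keep each committee's majority vote.

\paragraph{Fundamental limits of cleaning.}
Every cleaning rule destroys all of these guarantees (Theorem~\ref{thm:cleaning}). The missing information can be small. The algorithm with excess risk $1/(2m)$ uses only the majority label and a flag recording whether the vote was unanimous. Removing the flag makes the problem intractable, and so does removing the disputed examples.

\paragraph{Many classes.}
Suppose that the labelers' probabilities are ordered as linear class scores are, as in a softmax model with an arbitrary instance-dependent temperature. Then two labels still give factor $2$, and $m$ identical labelers give excess risk $O(m^{-2}\log^2m)$, whatever the number of classes (Theorem~\ref{thm:multi}).

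\subsection{Related work}

For $m=1$, Assumption~\ref{ass:linear} is the Massart noise model~\cite{MN} with noise bound $\eta=1/2$. For $\eta<1/2$, Diakonikolas, Gouleakis, and Tzamos~\cite{DGT} obtain risk $\eta+\epsilon$ in polynomial time. This is optimal for statistical query algorithms even when $R\opt$ is tiny~\cite{DK,NT}, and it is optimal up to a constant factor under the hardness of learning with errors~\cite{DKMR}. Thus with one label no approximation factor is achievable. With three or more classes, even class-conditional noise leads to statistical query hardness~\cite{DMRT}.

Our algorithms build on this literature. The scheme of classifying one region at a time is from~\cite{DGT}, and its combination with Forster's transform is from~\cite{DKT}. The reweighting in Section~\ref{sec:two} is that of Chandrasekaran, Kontonis, Stavropoulos, and Tian~\cite{CKST}. The closest positive result is the distillation theorem of Chen, Koehler, Moitra, and Yau~\cite{CKMY}: under bounded noise, query access to any classifier yields a halfspace that is as accurate. Our Corollary~\ref{cor:panel} is an analogue with other labelers in the role of the teacher and with no noise bound. Our optimal rates use statistics that do not arise from any such teacher. On the hardness side, the ideas of randomly rescaling a periodic distribution and of deleting a small set of bad scales come from~\cite{DK,DKMR}. We give a reduction that loses no constant factor, which exact thresholds require.

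Awasthi, Blum, Haghtalab, and Mansour~\cite{ABHM} also use a crowd to obtain efficient learners. They assume that a fraction of the labelers are perfect, and they request labels adaptively. Here the number of labels per example is fixed, and every labeler may be guessing on the same examples. Finally, Chebyshev extrapolation and moment matching are established tools in functional estimation~\cite{WY}, and a change of rate at logarithmically many trials also occurs in estimating binomial mixtures~\cite{VKVK}.

\paragraph{Notation.}
We set $\sgn(0)=1$ and write $\|\cdot\|$ for the Euclidean norm and $\P_n$ for the empirical measure. Logarithms are natural, and $d\ge2$.

\section{Two labelers and a margin}\label{sec:two}

We begin with a case in which both the algorithm and its proof are short. Suppose that each example comes with two observable random variables $G_{+1}$ and $G_{-1}$, which we view as rewards for predicting $+1$ and $-1$. Call the rewards \emph{aligned} if, almost surely,
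\begin{equation}\label{eq:aligned}
\E[G_{h\opt(X)}\mid X]\ \ge\ 0\ \ge\ \E[G_{-h\opt(X)}\mid X].
\end{equation}
Our algorithms find a classifier whose expected reward is nearly nonnegative. How useful that is depends on the rewards available. With one label, the aligned reward $G_y=yY_1$ certifies only that the risk is at most $1/2$. With two labels we may take
\begin{equation}\label{eq:two}
G_y=\tfrac12\ind{Y_1=y}+\tfrac12\ind{Y_2=y}-\ind{Y_1=Y_2}.
\end{equation}
Its conditional mean is $(y\Delta_1+y\Delta_2-2\Delta_1\Delta_2)/4$, so it is aligned. Moreover,
\[
\E G_{h(X)}=\P(Y_1\ne Y_2)-R(h)\le 2R\opt-R(h).
\]

\begin{proposition}\label{prop:margin}
Suppose that $\|\theta\opt\|=1$, $\|X\|\le1$, and $|\ip{\theta\opt}{X}|\ge\gamma>0$, and that the rewards are aligned and bounded by $B$ in absolute value. Set $\theta_1=0$, and on the $i$th example let
\[
y_i=\sgn\ip{\theta_i}{X_i},\qquad
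g_i=\frac{y_i\,G_{i,y_i}\,X_i}{|\ip{\theta_i}{X_i}|+\gamma},\qquad
\theta_{i+1}=\theta_i+\frac{\gamma}{B\sqrt n}\,g_i.
\]
If $\hh=\sgn\ip{\theta_I}{\cdot}$ with $I$ uniform on $\{1,\dots,n\}$, then $\E G_{\hh(X)}\ge-B/(\gamma\sqrt n)$. In particular, the rewards~\eqref{eq:two} give $\E R(\hh)\le\P(Y_1\ne Y_2)+1/(\gamma\sqrt n)$.
\end{proposition}

\begin{proof}
Condition on $\theta_i$ and $X_i$. Put $a=|\ip{\theta_i}{X_i}|$, and let $\mu$ be the conditional mean of $G_{i,y_i}$. The conditional mean of $\ip{g_i}{\theta\opt-\theta_i}$ is
\[
\mu\cdot\frac{y_i\ip{\theta\opt}{X_i}-a}{a+\gamma}.
\]
If $y_i=h\opt(X_i)$, then $\mu\ge0$ and the fraction is at least $-1$. Otherwise $\mu\le0$ and the fraction is at most $-1$. In both cases the product is at least $-\mu$. On the other hand, $\|g_i\|\le B/\gamma$, so telescoping $\|\theta_i-\theta\opt\|^2$ gives $\sum_i\ip{g_i}{\theta\opt-\theta_i}\le B\sqrt n/\gamma$. Take expectations.
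\end{proof}

\section{Arbitrary covariates and more labelers}\label{sec:general}

\subsection{Master result}

The margin is unnecessary if the classifier may be nonlinear.

\begin{theorem}\label{thm:master}
Let $(X,G_{+1},G_{-1})$ have any distribution such that $|G_{\pm1}|\le B$ and, for some $\theta\opt$ with $\ip{\theta\opt}{X}\ne0$ almost surely, condition~\eqref{eq:aligned} holds. Given $\epsilon,\delta\in(0,1]$ and $B\ge1$, an algorithm with sample size and running time $\poly(d,B/\epsilon,\log(1/\delta))$ returns, with probability at least $1-\delta$, a classifier $\hh$ satisfying
\[
\E G_{\hh(X)}\ge-\epsilon.
\]
\end{theorem}

The expectation is over a fresh example. We prove the theorem in Appendix~\ref{app:master}. Its consequences below also hold with probability $1-\delta$, and we suppress the cost $\poly(\log(1/\delta))$.

The first consequence is that an efficient learner can predict each labeler about as well as the remaining labelers can, on average over the labelers.

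\begin{corollary}\label{cor:panel}
Let Assumption~\ref{ass:linear} hold. For each $j$, let $A_j\in\{\pm1\}$ be an efficiently computable prediction of $Y_j$ from the other labels. In time $\poly(d,m,1/\epsilon)$ one can find $\hh$ with
$R(\hh)\le\frac1m\sum_j\P(A_j\ne Y_j)+\epsilon$.
\end{corollary}

\begin{proof}
Given $X$, the probability that $A_j=Y_j$ lies between $\P(Y_j=-h\opt(X)\mid X)$ and $\P(Y_j=h\opt(X)\mid X)$. Hence $G_y=\frac1m\sum_j(\ind{Y_j=y}-\ind{Y_j=A_j})$ is aligned.
\end{proof}

For identical labelers, taking $A_j$ to be a majority vote gives excess risk $O(m^{-1/2})$. Other rewards do much better.

\subsection{A fixed number of labelers}

Every polynomial in $\Delta(X)$ of degree at most $m$ has an unbiased estimate from $m$ labels. We want a reward that is small for correct predictions and falls quickly for incorrect ones. Chebyshev polynomials have this behavior at the end of their interval:
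\begin{equation}\label{eq:omega}
0\le\omega_k\le1\ \text{ on }[-1,0],\qquad
\omega_k(t)\ge\max\big\{1+k^2t,\ \tfrac14e^{k\sqrt t}\big\}\ \text{ on }[0,1].
\end{equation}
The second bound follows from $\omega_k(\sinh^2v)=\cosh^2(kv)$. The roots of $T_k(1+2t)$ are negative, so $\omega_k(t)=\sum_{i=0}^kc_it^i$ has nonnegative coefficients, with $c_0=1$ and $\sum_ic_i=\omega_k(1)\le6^k$. Define
\[
\Omega_k(z)=\sum_{i=0}^kc_i\,z_1\cdots z_i .
\]
If $Z_1,\dots,Z_k\in[-1,1]$ are independent with mean $t$, then $\E\Omega_k(Z)=\omega_k(t)$ and $|1-\Omega_k(Z)|\le6^k$.

\begin{theorem}\label{thm:fixed}
Let Assumption~\ref{ass:linear} hold with identical labelers. In time $\poly(d,2^m,1/\epsilon)$ one can find $\hh$ with
\begin{equation}\label{eq:weighted}
\E\big[\omega_m(|\Delta(X)|)\,\ind{\hh(X)\ne h\opt(X)}\big]\le1+\epsilon,
\end{equation}
and hence $R(\hh)\le R\opt+\beta_m+\epsilon$. For $m\ge2$, in the same time one can find $\hh$ with $R(\hh)\le\rho_mR\opt+\epsilon$.
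\end{theorem}

\begin{proof}
The reward $G_y=1-\Omega_m(-yY)$ has conditional mean $1-\omega_m(-y\Delta)$, so it is aligned by~\eqref{eq:omega}. Theorem~\ref{thm:master} gives $\E\,\omega_m(-\hh\Delta)\le1+\epsilon$. The integrand is nonnegative and equals $\omega_m(|\Delta|)$ where $\hh\ne h\opt$. This proves~\eqref{eq:weighted}. The excess risk bound follows from~\eqref{eq:excess} and $t\le\beta_m\omega_m(t)$.

For the second claim take $G_y=(1-yY_m)(1-\Omega_{m-1}(-yY))$, where $\Omega_{m-1}$ uses the first $m-1$ labels. This reward is also aligned, and Theorem~\ref{thm:master} gives
\[
\E\big[(1-\hh\Delta)\,\omega_{m-1}(-\hh\Delta)\big]\le\E[1-\hh\Delta]+\epsilon=2R(\hh)+\epsilon.
\]
Put $\lambda=1-1/\rho_m$, which is at most $1/2$ by~\eqref{eq:omega}. The integrand on the left is nonnegative, and by~\eqref{eq:constants} it is at least $2|\Delta|/\lambda$ where $\hh\ne h\opt$. Therefore $R(\hh)-R\opt\le\lambda(R(\hh)+\epsilon/2)$, which rearranges to the claim.
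\end{proof}

\begin{proposition}\label{prop:distinct}
Let Assumption~\ref{ass:linear} hold, with labelers that need not be identical. Excess risk $1/(2m)$ and, for $m\ge2$, factor $m/(m-1)$ are each achievable in time $\poly(d,2^m,1/\epsilon)$.
\end{proposition}

\begin{proof}
Let $\Pi_y=\prod_j(1-yY_j)=2^m\ind{Y_1=\dots=Y_m=-y}$ and $t_j=|\Delta_j(X)|$. The conditional mean of $\Pi_y$ is $\prod_j(1-t_j)$ for $y=h\opt(X)$, and $\prod_j(1+t_j)$ otherwise. Hence both $1-\Pi_y$ and $\frac1m\sum_j(1-yY_j)-\Pi_y$ are aligned. They yield $\E\Pi_{\hh}\le1+\epsilon$ and $\E\Pi_{\hh}\le2R(\hh)+\epsilon$, respectively.

The inequality $\prod_j(1+t_j)\ge2\sum_jt_j$ holds on $[0,1]^m$, because both sides are multilinear and $2^k\ge2k$ for integers $k\ge0$. Thus $\E\Pi_{\hh}\ge2m(R(\hh)-R\opt)$, and both claims follow.
\end{proof}

\subsection{A growing number of labelers}

Theorem~\ref{thm:fixed} runs in polynomial time for $m=O(\log d)$. Beyond that point we aggregate part of the way.

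\begin{theorem}\label{thm:growing}
Let Assumption~\ref{ass:linear} hold with $1\le m\le d$ identical labelers. In time $\poly(d)$ one can find $\hh$ with $R(\hh)-R\opt\le11\,r(m,d)$.
\end{theorem}

\begin{proof}
Let $k=\min\{m,\lceil2\log(2d)\rceil\}$, and let $l\ge m/(3k)$ be the largest odd integer at most $m/k$. Form $k$ disjoint committees of size $l$. Their majority votes are $k$ identical labelers with conditional mean $M(\Delta(X))$, where $M$ is odd and
\[
M'(t)=l\binom{l-1}{(l-1)/2}2^{1-l}(1-t^2)^{(l-1)/2}\ge\sqrt{l/2}\,(1-t^2)^{(l-1)/2}.
\]
Hence $M(t)\ge\frac13\min\{1,\sqrt l\,t\}$ on $[0,1]$.

We claim that $\omega_k(M(t))\ge\sqrt l\,k^2t/3$ on $[0,1]$. For $t\le l^{-1/2}$ this follows from~\eqref{eq:omega}. If $t>l^{-1/2}$, then $l>1$, so $k\ge2\log(2d)$ and
\[
\omega_k(M(t))\ge\omega_k(1/3)\ge3^k/4\ge d^2\ge\sqrt l\,k^2.
\]
Apply~\eqref{eq:weighted} to the committees with $\epsilon=1$. By~\eqref{eq:excess}, the excess risk is at most $6/(\sqrt l\,k^2)\le11/(\sqrt m\,k^{3/2})$.
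\end{proof}

\section{Fundamental computational limits}\label{sec:lower}

We use the following form of learning with errors (LWE), as stated in~\cite[Assumption~2.4]{DKMR}.

\begin{assumption}\label{ass:lwe}
Let $c$ be a sufficiently large constant. For every $b\in(0,1)$ and every modulus $Q\le\poly(n)$, no algorithm with time and sample size $2^{O(n^b)}$ distinguishes, with advantage $2^{-O(n^b)}$, uniform pairs in $\Z_Q^n\times\Z_Q$ from pairs $(a,\ip{a}{s}+e \bmod Q)$. Here $a$ and the secret $s$ are uniform in $\Z_Q^n$, and $e$ is discrete Gaussian with scale $c\sqrt n$.
\end{assumption}

A \emph{statistical query} learner~\cite{Kearns} has unlimited computation. It sees the data only through the expectations of functions with values in $[-1,1]$, each reported up to an adversarial error called the tolerance. We say that a learner has \emph{exponent} $C$ if, for large $d$ and bit length at most $d$, it runs in time $d^C$ or is a statistical query learner making $d^C$ queries of tolerance $d^{-C}$.

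\emph{Every lower bound below holds for time-bounded learners under Assumption~\ref{ass:lwe}, and unconditionally for statistical query learners.} Each rules out a guarantee holding for all large $d$.

\subsection{Intractability from aggregate labels}

\begin{theorem}\label{thm:cleaning}
Fix $m\ge1$, a cleaning rule, and $\delta>0$. No learner of any exponent that sees the cleaned data attains $R(\hh)\le1/2-\delta$ on all problems with identical labelers that satisfy Assumption~\ref{ass:linear} and have $R\opt\le\delta$. For majority vote, the same holds when $m$ grows arbitrarily with $d$.
\end{theorem}

See Appendix~\ref{app:cleaning} for the proof. In the hard problems the labelers are unanimous and correct on all but a small fraction of the examples. The rest are placed so that, after cleaning, the data look as if the labels were independent of the covariates.

\subsection{Limits with all the labels}

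\begin{theorem}\label{thm:lower}
Consider learners that see all $m$ labels, under Assumption~\ref{ass:linear}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Fix $m$, and let the labelers be identical. If $\rho<\rho_m$, there is $\epsilon>0$ such that no learner of any exponent attains $R(\hh)\le\rho R\opt+\epsilon$. If $\beta<\beta_m$, none attains $R(\hh)\le R\opt+\beta$.
\item For labelers that need not be identical, the same holds with $m/(m-1)$ and $1/(2m)$ in place of $\rho_m$ and $\beta_m$.
\item Let $m=m(d)\le d$ be computable in time $\poly(d)$, and let the labelers be identical. For every $C$ there is $c(C)>0$ such that no learner of exponent $C$ attains $R(\hh)\le R\opt+c(C)\,r(m,d)$.
\end{enumerate}
\end{theorem}

We prove the theorem in Appendix~\ref{app:raw}. The obstruction is a population that contains both classes but whose vote counts could have come from the positive class alone. If a law on $[-1,1]$ for $\Delta$ shares its first $m$ moments with a law on $[0,1]$, we construct covariates for which no efficient learner improves appreciably on always predicting $+1$. The polynomials that define the best rewards also determine how much negative mass such a law can carry, which is why the bounds match.

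\section{Multiclass classification}\label{sec:multi}

Now let the labels take values in $\{1,\dots,K\}$, still independently given $X$, and put $p_{j,a}(x)=\P(Y_j=a\mid X=x)$. The risk is defined as before.

\begin{assumption}\label{ass:multi}
There are $\theta_1\opt,\dots,\theta_K\opt$ such that, almost surely, the scores $\ip{\theta_a\opt}{X}$ are distinct and
$(p_{j,a}(X)-p_{j,b}(X))\ip{\theta_a\opt-\theta_b\opt}{X}\ge0$ for all $j,a,b$.
\end{assumption}

This is the rank-ordering condition of Manski~\cite{Manski}. It includes the softmax labelers in the semisynthetic experiments of~\cite{CAD}, and it allows the temperature to depend on the labeler and the example.

\begin{theorem}\label{thm:multi}
Let Assumption~\ref{ass:multi} hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Corollary~\ref{cor:panel} holds for predictions $A_j\in\{1,\dots,K\}$, in time $\poly(d,K,m,1/\epsilon)$. In particular, two labels give
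\[
R(\hh)\le\P(Y_1\ne Y_2)+\epsilon\le2R\opt+\epsilon.
\]
\item For $m\ge2$ identical labelers, in time $\poly(d,K,2^m)$ one can find $\hh$ with
$R(\hh)-R\opt\le4\log^2m/(m-1)^2$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:multi}, uses Theorem~\ref{thm:master} as a step of local search. By the case $K=2$, the factor $2$ is optimal, and the bound in (ii) is optimal for fixed $m$ up to a factor $O(\log^2m)$.

\section{Discussion}

For linear Bayes classifiers with unrestricted noise, the raw votes determine whether efficient learning is possible at all. The practical suggestion is modest: keep the disputed examples and publish the votes. For a large pool of identical labelers, logarithmically many committee votes already give the optimal rate.

The results have limits. The lower bounds are worst-case statements, and the links in the hard problems are not monotone. Theorem~\ref{thm:cleaning} concerns one rule applied to each example's votes. Some such restriction is necessary, since an arbitrary map on the whole dataset could encode the raw votes of some examples in the labels of others. Without a margin, our classifier is a decision list and its sample size is a large polynomial. We do not know whether a linear classifier with the same guarantees can be found efficiently. It also remains open whether a constant number of labels suffices for $K\ge3$ when only the most likely class, and not the full ordering, follows the linear scores.

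\appendix

\section{Technical lemmas}

The first lemma is the algorithmic Forster transform. We state it after choosing orthonormal coordinates on $V$. Repeated points are allowed, since they can be made distinct by positive rescaling.

\begin{lemma}[{\cite[Theorem~1.4]{DKT}}]\label{lem:forster}
Given finitely many nonzero points of $\Z^d$, one can find in polynomial time a subspace $V$ of dimension $k\ge1$, containing at least a fraction $k/d$ of them, and a linear bijection $A:V\to\R^k$, with the following property. Over the points $x\in V$, the unit vectors $z=Ax/\|Ax\|$ have second moment matrix at least $I_k/(2k)$.
\end{lemma}

For a law $\nu$ on $[-1,1]$, let $\mathsf V_m(\nu)$ be the law of $m$ labels that are i.i.d.\ with mean $\Delta$ given $\Delta\sim\nu$.

\begin{lemma}\label{lem:moments}
Let $k\ge1$ and $t,w\in(0,1]$. There are finitely supported laws $\nu$ and $\nu'$ with the same first $k$ moments, such that $\nu$ has mass $1/\omega_k(t/w)$ at $-t$ and all other mass of both laws lies in $[0,w]$. If $k\ge m$, then $\mathsf V_m(\nu)=\mathsf V_m(\nu')$. If $t\le w$ and $w^2\le k/(e^3m)$, these two laws are within $e^{-k}$ in total variation.
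\end{lemma}

\begin{proof}
Let $x_i=w(1-\cos(i\pi/k))/2$ for $0\le i\le k$. Lagrange interpolation gives numbers $L_i$, of sign $(-1)^i$, such that
\[
f(-t)+\sum_{i\text{ odd}}|L_i|f(x_i)=\sum_{i\text{ even}}L_if(x_i)
\]
for every polynomial $f$ of degree at most $k$. The polynomial $f(x)=\omega_k(-x/w)$ equals $1$ at the even nodes and $0$ at the odd ones, so $\sum_{i\text{ even}}L_i=\omega_k(t/w)$. Dividing the two sides by this number defines $\nu$ and $\nu'$.

The density of $\mathsf V_m(\nu)$ with respect to the uniform law is $\sum_{S\subset\{1,\dots,m\}}\E_\nu[\Delta^{|S|}]\prod_{j\in S}y_j$. This gives the claim for $k\ge m$. Under the last conditions, Cauchy--Schwarz and Parseval's identity bound the squared total variation distance by
\[
\sum_{j>k}\binom mjw^{2j}\le\sum_{j>k}(emw^2/j)^j\le\sum_{j>k}e^{-2j}\le e^{-2k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:master}}\label{app:master}

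By rescaling, it suffices to take $B=1$ and $\epsilon\le1/2$ and to obtain reward at least $-3\epsilon$. Set
\[
\kappa=\frac{\epsilon}{4d},\qquad
\tau=\frac{\kappa\epsilon}{16d^{3/2}},\qquad
L=\Big\lceil\frac{8d^2}{\epsilon}\log\frac1\epsilon\Big\rceil.
\]
Let $\mathcal S$ be the class of subsets of $\R^d$ defined by Boolean formulas with at most $5L+4$ leaves, each a polynomial inequality of degree at most two. By Sauer's lemma, $\mathcal S$ induces at most $\exp(O(Ld^2\log n))$ subsets of any $n$ points. Symmetrization and the bounded differences inequality therefore give a sample size $n=\poly(d,1/\epsilon,\log(1/\delta))$ for which, with probability at least $1-\delta$,
\begin{equation}\label{eq:uniform}
\big|(\P_n-\P)\,G_y\ind{X\in S}\big|\le\tau\qquad\text{for all }S\in\mathcal S\text{ and }y\in\{\pm1\}.
\end{equation}
We work on this event. The algorithm maintains an unclassified region $U$, initially $\R^d$. While $\P_n(U)>\epsilon$, it performs the following round. We will see that there are at most $L$ rounds and that each adds two leaves to the formula for $U$.

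\paragraph{Step 1: change coordinates.}
Apply Lemma~\ref{lem:forster} to the sample points in $U$, and put $Z=AX/\|AX\|$. Write $\widehat\E$ for the average over the sample points in $U\cap V$. Then $\P_n(U\cap V)\ge\P_n(U)/d>\epsilon/d$ and $\widehat\E ZZ^\top\succeq I_k/(2d)$. The functional $\ip{\theta\opt}{\cdot}$ is nonzero on $V$. Hence there is $u\in\R^k$ with $\|u\|_\infty=1$ such that $\ip{u}{Ax}$ is a positive multiple of $\ip{\theta\opt}{x}$ on $V$.

\paragraph{Step 2: find a direction.}
For $w\in\R^k$ let $h_w(x)=\sgn\ip{w}{Ax}$, and define
\[
\Psi(w)=\widehat\E\big[h_w(X)\,G_{h_w(X)}\,Z\big],\qquad
F(w)=\ip{\Psi(w)}{w}=\widehat\E\big[G_{h_w(X)}\,|\ip{w}{Z}|\big].
\]
For every $w$,
\[
\ip{\Psi(w)}{u}=\int_0^{\sqrt d}\widehat\E\big[h_w(X)\,h\opt(X)\,G_{h_w(X)}\ind{|\ip{u}{Z}|>t}\big]\,dt.
\]
Fix $t$, and split the event in the integrand according to the values $(y,y')$ of $(h_w,h\opt)$. The four resulting sets $S$ belong to $\mathcal S$, since membership in $V$ is one quadratic inequality. Alignment gives $yy'\,\E[G_y\ind{X\in S}]\ge0$ for each of them. By~\eqref{eq:uniform},
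\begin{equation}\label{eq:progress}
\ip{\Psi(w)}{u}\ge-\frac{4\tau\sqrt d}{\P_n(U\cap V)}\ge-\frac\kappa4.
\end{equation}

On each of the $2k$ facets of $[-1,1]^k$, run $T=\lceil64d/\kappa^2\rceil$ steps of
\[
w_{i+1}=\mathrm{Proj}\big(w_i+2\sqrt{d/T}\,\Psi(w_i)\big),
\]
where $\mathrm{Proj}$ is the projection onto that facet. One facet contains $u$. Its diameter is at most $2\sqrt d$, and $\|\Psi\|\le1$. Telescoping $\|w_i-u\|^2$ on this facet gives
\[
\frac1T\sum_{i=1}^T\ip{\Psi(w_i)}{u-w_i}\le2\sqrt{d/T}\le\frac\kappa4.
\]
With~\eqref{eq:progress}, this shows that some iterate has $F(w_i)\ge-\kappa/2$. The algorithm selects an iterate $w$ with $F(w)\ge-\kappa$; the slack permits arithmetic with inverse polynomial accuracy. Since $\|w\|\ge1$ and $F$ is positively homogeneous, we may normalize $w$ to unit length and keep this inequality.

\paragraph{Step 3: classify a region.}
We have $|\ip wZ|\le1$, so $\widehat\E|\ip wZ|\ge\widehat\E\ip wZ^2\ge1/(2d)$. Therefore
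\[
\int_0^1\widehat\E\big[(G_{h_w(X)}+\epsilon)\ind{|\ip wZ|>t}\big]\,dt
=F(w)+\epsilon\,\widehat\E|\ip wZ|\ge\kappa.
\]
By trying at most $n+1$ thresholds, we find $t$ at which the integrand is at least $\kappa$. Let
\[
S=U\cap V\cap\{x:|\ip{w}{Ax}|>t\|Ax\|\}.
\]
Set $\hh=h_w$ on $S$, and remove $S$ from $U$. Since $G_y+\epsilon\le2$,
\begin{equation}\label{eq:round}
\P_n\big[G_{\hh(X)}\ind{X\in S}\big]\ge-\epsilon\,\P_n(S),\qquad
\P_n(S)\ge\frac\kappa2\,\P_n(U\cap V)\ge\frac{\epsilon}{8d^2}\,\P_n(U).
\end{equation}

\paragraph{Conclusion.}
The second inequality in~\eqref{eq:round} shows that $\P_n(U)\le\epsilon$ after at most $L$ rounds. Set $\hh=1$ on the remaining region. Summing the first inequality over the rounds gives $\P_nG_{\hh(X)}\ge-2\epsilon$. The classifier is a decision list, and the sets $\{\hh=y\}$ have formulas with at most $5L+1$ leaves. By~\eqref{eq:uniform}, $\E G_{\hh(X)}\ge-2\epsilon-2\tau\ge-3\epsilon$. \qed

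\section{Proofs of the computational limits}

\subsection{A testing problem}

Let $N$ be large and $\alpha=N^{-4}$, and let $\phi$ be a density on $[-\alpha,\alpha]$. Under the \emph{null} law $P_0$, the vector $W$ is uniform on $[-\frac12,\frac12)^N$. A \emph{secret} is a vector $s\in\{\pm1\}^N$ with $s_N=1$. Under the \emph{planted} law $P_s$, the density of $W$ on the same cube is
\[
f(\ip sw),\qquad\text{where } f(z)=\sum_{j\in\Z}\phi(z-j).
\]
Thus $\ip sW=J+E$ with $J\in\Z$, $|J|\le N$, and $|E|\le\alpha$. Any $N-1$ coordinates of $W$ are independent and uniform. The secret is always drawn uniformly.

\begin{lemma}\label{lem:test}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Under Assumption~\ref{ass:lwe}, there is a choice of $\phi$ for which no test running in time $2^{O(N^{2/3})}$ distinguishes samples of $P_s$ from samples of $P_0$ with constant advantage.
\item Let $\phi$ be uniform, $|\psi|\le1$, and $\tau>0$. Then $|P_s\psi-P_0\psi|>\tau$ for at most $N^4/\tau^2$ of the $2^{N-1}$ secrets.
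\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Lemma~2.5]{DKMR}, Assumption~\ref{ass:lwe} implies the following for all $b\in(0,1)$ and $\gamma>0$. Let $a$ be uniform on $[0,1)^n$, let $s'$ be uniform on $\{\pm1\}^n$, and let $e$ be Gaussian with scale $O(n^{-\gamma})$. Then no algorithm running in time $2^{O(n^b)}$ distinguishes the pairs $(a,\ip a{s'}+e\bmod1)$ from uniform pairs with advantage $2^{-O(n^b)}$. Take $n=N-1$, $b=2/3$, $\gamma=5$, and $s=(-s',1)$, and reduce the coordinates into $[-\frac12,\frac12)$. Conditioning on $|e|\le\alpha$ changes the law of a sample by $e^{-\Omega(N^2)}$. This proves (i).

For (ii), the function $f(\ip s\cdot)-1$ has Fourier support in $\{js:j\in\Z\setminus\{0\}\}$. These sets are disjoint for distinct secrets, so the functions are orthogonal in $L^2(P_0)$. Each has squared norm at most $1/(2\alpha)$. Apply Bessel's inequality.
\end{proof}

\subsection{Two covariate distributions}

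\begin{lemma}\label{lem:pair}
There are $d=d(N)$, with $N\le d\le\exp(O(\sqrt N\log^3N))$, and a randomized map from $(W,y)$, $y\in\{\pm1\}$, to $X\in\Z^d$. The map does not depend on $s$ or $\phi$, its output has bit length at most $d$, and it can be simulated in time $\poly(d)$ with error $2^{-N}$ in total variation. Let $D_y$ be the law of $X$. For every $\zeta>0$ and all large $N$, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Under $P_0$, the laws $D_{+1}$ and $D_{-1}$ are within $\zeta$ in total variation.
\item Under $P_s$, there is $\theta\opt$ such that $\ip{\theta\opt}{X}>0$ almost surely under $D_{+1}$, $\ip{\theta\opt}{X}\ne0$ almost surely under $D_{-1}$, and
\[
D_{-1}(x)\le(1+\zeta)D_{+1}(x)\qquad\text{whenever }\ip{\theta\opt}{x}>0.
\]
The overlap $\mathcal O=\{x:\ip{\theta\opt}{x}>0,\ D_{-1}(x)>0\}$ has mass at most $\zeta$ under both laws.
\item No atom of $D_{\pm1}$ exceeds $2^{-N}$.
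\end{enumerate}
\end{lemma}

\begin{proof}
Set $a=N^{-2}$, $\ell=\lceil\log N\rceil$, $r=\ell\lceil\sqrt N\rceil$, and $\kappa=ar$. Define
\[
\mathcal U=\Big\{u:\ |u|\le(1-1/\ell)a,\ \ \big|\kappa+uj-a|j|\big|\ge6\alpha\text{ for all integers }|j|\le N\Big\}.
\]
The condition for $j=0$ holds since $\kappa\ge6\alpha$. Every other $j$ removes an interval of length at most $12\alpha$. Thus $\mathcal U$ has length $2a(1-o(1))$.

\emph{The map.} Let $e_N$ be the last coordinate vector.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item If $y=+1$, draw $u$ uniformly from $[-a,a]$ and set $V=(1+u)W$. Independently, with probability $1/\ell$, reset $V$ to $0$.
\item If $y=-1$, draw $u$ uniformly from $\mathcal U$ and set $V=(1+u)W+\kappa e_N$.
\end{itemize}
In either case, reset $V$ to $0$ if it lies outside $\mathcal C=[-\frac12+2\kappa,\frac12-2\kappa]^N$. This requires $\|W\|_\infty>\frac12-4\kappa$, so it has probability at most $8N\kappa=o(1/\ell)$ under both $P_0$ and $P_s$.

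Round $V$ to the nearest point $\widetilde V\in N^{-5}\Z^N$, so that $|\ip{s}{V-\widetilde V}|\le\alpha/2$. Let $X$ list the monomials of degree at most $2(2\ell r+1)$ in the coordinates of $N^5\widetilde V$, followed by an independent uniform element of $\{1,\dots,2^N\}$. The degree is $O(\sqrt N\log^2N)$, which gives the bounds on $d$ and on the bit length. Each coordinate of $W$ is uniform, so $\poly(N)$ bits of precision suffice for the simulation. The last coordinate of $X$ gives (iii) and plays no other role.

\emph{The null law.} For either $y$, the draws that are not reset have density $1+o(1)$ on $\mathcal C$, because $(1+u)^{-N}=1+O(1/N)$. The volume of $\mathcal C$ is $1-o(1)$. This proves (i).

\emph{The separator.} Work under $P_s$, and consider draws that are not reset. They satisfy
\begin{equation}\label{eq:offsets}
|\ip sV-J|\le a|J|+2\alpha\quad(y=+1),\qquad
|\ip sV-J-\kappa-uJ|\le2\alpha\quad(y=-1).
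\end{equation}
In both cases $\ip sV-J=o(1)$. By the definition of $\mathcal U$, a draw with $y=-1$ is of one of two kinds.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item It is \emph{outer} if $\kappa+uJ\ge a|J|+6\alpha$. As $|u|\le(1-1/\ell)a$, this forces $|J|<\ell r$.
\item It is \emph{inner} if $\kappa+uJ\le a|J|-6\alpha$. This forces $|J|>r/2$. Since also $\kappa+uJ\ge-a|J|+6\alpha$, an inner draw has $|\ip sV-J|\le a|J|-4\alpha$.
\end{itemize}
The polynomial
\[
p(z)=\prod_{|j|\le\ell r}(z-j-a|j|-3\alpha)(z-j-\tfrac12)
\]
is negative exactly on the disjoint intervals $(j+a|j|+3\alpha,\,j+\frac12)$, $|j|\le\ell r$. Choose $\theta\opt$ so that $\ip{\theta\opt}{X}=p(\ip{s}{\widetilde V})$. By~\eqref{eq:offsets}, this is strictly negative on outer draws. It is strictly positive on inner draws, on draws with $y=+1$, and on reset draws.

\emph{Domination.} We compare the laws of $V$, since inequalities between measures survive the passage to $X$. A reset is less likely for $y=-1$ than for $y=+1$. Now let $v\in\mathcal C$ be a possible value of an inner draw, and put $z=\ip sv$. Then $|z-j|\le a|j|-4\alpha$ for an integer $j$ with $|j|>r/2$. The density at $v$ for $y=+1$ is at least
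\[
\frac{1-1/\ell}{2a}\int_{-a}^a(1+u)^{-N}\phi\Big(\frac z{1+u}-j\Big)\,du.
\]
Substitute $e=z/(1+u)-j$, so that $|du|=(1+u)^2|de|/|z|$. The range of $e$ covers $[-\alpha,\alpha]$, because $|z-j-e|\le a|j+e|$ on that interval. The display therefore equals $(1-o(1))/(2a|z|)$.

For $y=-1$, only the $j$th term of $f$ contributes, since $(z-\kappa)/(1+u)=j+o(1)$. The same substitution bounds the density at $v$ by
\[
\frac1{|\mathcal U|}\int_{-a}^a(1+u)^{-N}\phi\Big(\frac{z-\kappa}{1+u}-j\Big)\,du\le\frac{1+o(1)}{2a|z-\kappa|}.
\]
The ratio of the two densities is at most $1+o(1)$, uniformly in $v$, $s$, and $\phi$.

\emph{The overlap.} A point of $\mathcal O$ has $\widetilde V=0$ or $|\ip{s}{\widetilde V}|\ge r/2-1$. The first event requires a reset or $|W_1|\le\alpha$, so it has probability $o(1)$. The second requires $|\sum_{i<N}s_iW_i|\ge r/4$, which has probability $O(N/r^2)=o(1)$ by Chebyshev's inequality.
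\end{proof}

We use the lemma as follows. Given $q\in(0,1)$, put $q'=q/(1+\zeta)$. Draw a sign $Y_0$ with $\P(Y_0=-1)=q'$, and generate $X$ from $(W,Y_0)$. Under $P_s$, we have $Y_0=h\opt(X)$ off $\mathcal O$. On $\mathcal O$, part (ii) gives
\begin{equation}\label{eq:posterior}
\pi(x):=\P(Y_0=-1\mid X=x)\le\frac{q}{q+1-q'}\le q.
\end{equation}

Since $\poly(d)\le2^{O(N^{2/3})}$, Lemma~\ref{lem:test}(i) excludes every test that runs in time $\poly(d)$ on examples generated this way. For a test that makes $\poly(d)$ statistical queries of tolerance $1/\poly(d)$, answer each query with its expectation under $P_0$. The resulting sequence of queries does not depend on $s$. After averaging over the randomness of the map, each query is a bounded function of $W$. By Lemma~\ref{lem:test}(ii), all these answers are valid under $P_s$, even with half the tolerance, with probability $1-o(1)$. Hence such tests fail as well.

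\subsection{Proof of Theorem~\ref{thm:cleaning}}\label{app:cleaning}

When the labels are i.i.d.\ with mean $t$, let $k(t)$ be the probability that the rule keeps the example, and let $g(t)$ be the mean of $A(Y)$ given that it does. Unanimous votes are kept, so $k(t)\ge2^{1-m}$ and $k(\pm1)=1$. Thus $g$ is continuous, and there is $t_0$ with $g(t_0)=(g(1)+g(-1))/2$. We may assume $t_0\ge0$. Otherwise, replace $A(y)$ by $A(-y)$ and negate the learner's output.

Take $q=1/2$ and a rational $\zeta\in(0,\delta/2^{m+2}]$. Generate $(X,Y_0)$ as above, and give the learner $(X,A(Y_0,\dots,Y_0))$. Let $D$ be the law of $X$.

Under $P_s$, these examples are exactly the cleaned data of a problem in the model. Off $\mathcal O$, put $\Delta(x)=h\opt(x)$. On $\mathcal O$, the generated label has mean $(1-\pi(x))g(1)+\pi(x)g(-1)$. By~\eqref{eq:posterior}, this lies between $g(1)$ and $g(t_0)$, so it equals $g(\Delta(x))$ for some $\Delta(x)\in[t_0,1]$. Let the covariate law be proportional to $D(x)/k(\Delta(x))$. Then Assumption~\ref{ass:linear} holds, and the cleaned data have the generated law.

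This covariate law gives $\mathcal O$ mass at most $2^{m-1}\zeta$, and it agrees with $D$ conditionally on the complement of $\mathcal O$. On that complement every label equals $Y_0$. Hence $R\opt\le\delta$, and every classifier satisfies
\[
|R(h)-\P(h(X)\ne Y_0)|\le2^m\zeta\le\delta/4.
\]
A successful learner therefore has $\P(\hh(X)\ne Y_0)\le1/2-3\delta/4$. Under $P_0$, Lemma~\ref{lem:pair}(i) shows that every classifier has
\[
\P(h(X)\ne Y_0)\ge q'(1-\zeta)\ge1/2-\zeta\ge1/2-\delta/4.
\]
Estimating this probability from fresh examples, or with one more query, gives a test of the excluded kind.

For majority vote with fair tie-breaking, $k\equiv1$, $t_0=0$, and $A(Y_0,\dots,Y_0)=Y_0$. We may then take $\zeta\le\delta/8$, and the test does not depend on $m$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:raw}

\begin{lemma}\label{lem:confuse}
Fix $C\ge1$ and $\delta\in(0,1)$. Let $\nu$ put mass $q\in(0,1)$ at $-t\in[-1,0)$ and the rest in $[0,1]$, and let $\nu'$ be a law on $[0,1]$ with the same mean. These finitely supported laws and $m\le d$ may depend on $d$, provided they are computable to $d$ bits in time $\poly(d)$. Suppose that $qt\ge d^{-3}$, and that $\mathsf V_m(\nu)$ and $\mathsf V_m(\nu')$ are within $\xi=d^{-C-8}$ in total variation. Then no learner of exponent $C$ attains
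\[
R(\hh)-R\opt\le(1-\delta)\,qt
\]
on all problems with identical labelers and $R\opt\le\frac12(1-\E_\nu|\Delta|)+\delta$.
\end{lemma}

\begin{proof}
Let $\nu_+$ be $\nu$ conditioned on $[0,1]$, and take a rational $\zeta\in(0,\delta/5]$. Generate $(X,Y_0)$ as above. Set $\Delta=-t$ if $Y_0=-1$, and draw $\Delta\sim\nu_+$ otherwise. Then draw $m$ independent labels with mean $\Delta$. The test runs the learner on these examples and uses $d^7$ more to estimate
\[
\Gamma(\hh)=-\E\big[Y_1\ind{\hh(X)=-1}\big],
\]
the amount by which $\hh$ improves on the constant classifier $+1$. With probability $1-o(1)$, the estimate has error $o(qt)$.

\emph{The null law.} Since $\nu$ has nonnegative mean and $q'\le q$, we have $q't\le(1-q')\E_{\nu_+}\Delta$. By Lemma~\ref{lem:pair}(i), every classifier satisfies
\[
\Gamma(h)=q't\,D_{-1}(h=-1)-(1-q')\,\E_{\nu_+}[\Delta]\,D_{+1}(h=-1)\le\zeta qt.
\]

\emph{The planted law.} Where $h\opt=-1$, we have $\Delta=-t$. Where $h\opt=+1$, the bound~\eqref{eq:posterior} shows that the conditional law of $\Delta$ is the mixture
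\[
\frac{\pi(x)}q\,\nu+\Big(1-\frac{\pi(x)}q\Big)\nu_+.
\]
Replace $\nu$ by $\nu'$ in this mixture. This changes the law of $(X,Y)$ by at most $\xi$ and preserves $\E[\Delta\mid X]$. Now, independently for each $x$, draw a value $\Delta(x)$ from the modified conditional law. The result is a random problem with identical labelers that satisfies Assumption~\ref{ass:linear}.

By Lemma~\ref{lem:pair}(iii), the $n\le d^C+d^7$ examples of the test have distinct covariates, except with probability $n^22^{-N}$. Hence the generated sample is within $n\xi+n^22^{-N}=o(1)$ in total variation of a sample from this random problem.

The mean of the problem's Bayes risk is
\[
\tfrac12\big(1-\E[h\opt(X)\Delta]\big)\le\tfrac12(1-\E_\nu|\Delta|)+\tfrac32\zeta,
\]
because $q-q'\le\zeta$ and $\P(h\opt(X)\ne Y_0)\le\zeta$. Its variance is at most $2^{-N}$. So with probability $1-o(1)$ the learner's guarantee applies. In every realization of the problem,
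\[
\Gamma(h\opt)=q't\,(1-D_{-1}(\mathcal O))\ge(1-2\zeta)qt.
\]
Since $\Gamma(h\opt)-\Gamma(\hh)$ is the excess risk, a successful learner has $\Gamma(\hh)\ge(\delta-2\zeta)qt\ge3\zeta qt$. Comparing the estimate with $2\zeta qt$ contradicts Lemma~\ref{lem:test}(i).

\emph{Statistical queries.} Estimate $\Gamma(\hh)$ by one more query, of tolerance $d^{-4}$. For any fixed query, its expectation in the random problem has mean within $2\xi$ of its expectation under the generated planted law, and variance at most $2^{-N}$. By Chebyshev's inequality and the discussion after~\eqref{eq:posterior}, the null answers to all queries are valid for the random problem with probability $1-o(1)$. This gives the same contradiction.
\end{proof}

\paragraph{Part (i), excess risk.}
Choose a rational $t\in(0,1]$ with $t/\omega_m(t)>\beta$. Apply Lemma~\ref{lem:moments} with $k=m$ and $w=1$. Then $qt>\beta$, and Lemma~\ref{lem:confuse} with small $\delta$ gives the claim.

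\paragraph{Part (i), approximation factor.}
For $m=1$, the claim follows from Theorem~\ref{thm:cleaning}. Let $m\ge2$; we may assume $1\le\rho<\rho_m$. By continuity there are rationals $t\in(0,1]$ and $w\in(0,1)$ with
\[
\lambda:=\frac{2t}{(1+t)\,\omega_{m-1}(t/w)}>1-\frac1\rho.
\]
Take the two laws of Lemma~\ref{lem:moments} with $k=m-1$, and weight each by $1/(1-\Delta)$. Add an atom at $1$ to the measure of smaller mass so that the masses agree. Finally, multiply both by the constant $c$ that makes them probability laws, and call the results $\nu$ and $\nu'$. They agree on constants and on $(1-\Delta)f(\Delta)$ whenever $\deg f\le m-1$. Hence they share their first $m$ moments. Moreover,
\[
\tfrac12\E_\nu[1-\Delta]=c/2,\qquad qt=\lambda c/2,\qquad\tfrac12(1-\E_\nu|\Delta|)=(1-\lambda)c/2.
\]
On the problems of Lemma~\ref{lem:confuse}, the guarantee $R(\hh)\le\rho R\opt+\epsilon$ gives excess risk at most
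\[
(\rho-1)\big((1-\lambda)c/2+\delta\big)+\epsilon.
\]
Since $(\rho-1)(1-\lambda)<\lambda$, this is below $(1-\delta)qt$ for small $\delta$ and $\epsilon$, contradicting the lemma.

\paragraph{Part (ii).}
Take a problem with one labeler, with risk $R_1$, and add $m-1$ labelers who toss fair coins. Then $R(h)=\frac{m-1}{2m}+\frac1mR_1(h)$. A factor below $m/(m-1)$ with small enough $\epsilon$, or an excess risk below $1/(2m)$, would give some $\delta>0$ such that $R_1(\hh)\le1/2-\delta$ whenever $R_1(h\opt)\le\delta$. This contradicts Theorem~\ref{thm:cleaning} with $m=1$.

\paragraph{Part (iii).}
We may assume $C\ge1$. Apply Lemma~\ref{lem:moments} with
\[
k=\min\{m,\lceil(C+8)\log d\rceil\},\qquad w=\sqrt{k/(e^3m)},\qquad t=w/k^2.
\]
The two vote laws coincide if $k=m$, and otherwise they are within $e^{-k}\le d^{-C-8}$. Since $\omega_k(k^{-2})\le\cosh^2(1)$,
\[
qt\ge\frac{1}{e^{3/2}\cosh^2(1)\,\sqrt m\,k^{3/2}}.
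\]
This is at least $d^{-3}$ for large $d$, and at least $2c(C)\,r(m,d)$ for some $c(C)>0$. Apply Lemma~\ref{lem:confuse} with $\delta=1/2$. \qed

\paragraph{The hard problems as link models.}
The hard problems have finite support and a constant coordinate. A small perturbation of $\theta\opt$ therefore makes $|\ip{\theta\opt}{x}|$ injective on the support without changing any sign. Each $\Delta_j$ is then an odd function of $\ip{\theta\opt}{x}$. Moving its zero values toward $h\opt(x)$ by a negligible amount makes its signs strict. So the lower bounds also hold within the model of~\cite{CAD}, with symmetric links and unrestricted covariates.

\section{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

For $a\ne b$, let $L_{ab}=\frac1m\sum_j(\ind{Y_j=a}-\ind{Y_j=b})$.

\begin{lemma}\label{lem:local}
Let Assumption~\ref{ass:multi} hold, and let $B\ge1$. For $a\ne b$, let $G_{ab}$ be an efficiently computable function of $Y$ with $|G_{ab}|\le B$, such that $\E[G_{ab}\mid X]$ lies between $0$ and $B\,\E[L_{ab}\mid X]$. In time $\poly(d,K,m,B/\epsilon)$ one can find $\hh$ with
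\[
\E\sum_{b\ne\hh(X)}G_{\hh(X)\,b}\ge-\epsilon.
\]
\end{lemma}

\begin{proof}
Put $\epsilon'=\epsilon/(4K^2)$, and start from a constant classifier $h$. For an ordered pair $a\ne b$, the rewards
\[
G_{+1}=\ind{h(X)=a}\,G_{ab},\qquad G_{-1}=\ind{h(X)=a}\,(G_{ab}-BL_{ab})
\]
are aligned for $\theta_a\opt-\theta_b\opt$. On a fresh sample, Theorem~\ref{thm:master} returns a binary classifier $f$ with $\E G_{f(X)}\ge-\epsilon'$. Let $h'$ equal $b$ where $h=a$ and $f=-1$, and equal $h$ elsewhere. The guarantee for $f$ says that
\begin{equation}\label{eq:switch}
\E\big[\ind{h(X)=a}\,G_{ab}\big]+B\big(R(h)-R(h')\big)\ge-\epsilon'.
\end{equation}
Estimate $R(h)-R(h')$ to within $\epsilon'/B$ from fresh examples. If the estimate is at least $2\epsilon'/B$, replace $h$ by $h'$ and start again. Stop when no pair leads to a replacement.

Each replacement lowers the risk by at least $\epsilon'/B$, so there are at most $B/\epsilon'$ of them. A union bound covers the polynomially many calls and estimates. At termination, $R(h)-R(h')\le3\epsilon'/B$ for every pair, so~\eqref{eq:switch} gives $\E[\ind{h(X)=a}G_{ab}]\ge-4\epsilon'$. Sum over the pairs.
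\end{proof}

For part (i), apply the lemma with $B=1$ and
\[
G_{ab}=\frac1m\sum_j\big(\ind{Y_j=a}-\ind{Y_j=b}\big)\ind{A_j=b}.
\]
Its hypothesis holds because $A_j$ and $Y_j$ are independent given $X$, and the differences $p_{j,a}-p_{j,b}$ share a sign. Since $\sum_{b\ne a}G_{ab}=\frac1m\sum_j(\ind{Y_j=a}-\ind{Y_j=A_j})$, the claim follows.

For part (ii), write $p_a=p_{j,a}(X)$, put $Z_j=\ind{Y_j=b}-\ind{Y_j=a}$, and take
\[
G_{ab}=\ind{Y_m=b}\big(1-\Omega_{m-1}(Z_1,\dots,Z_{m-1})\big).
\]
Its conditional mean is $p_b(1-\omega_{m-1}(p_b-p_a))$. By~\eqref{eq:omega} and the bound on the coefficients of $\omega_{m-1}$, this lies between $0$ and $6^m(p_a-p_b)$. Apply the lemma with $B=6^m$ and $\epsilon=1$.

Let $S=\max_bp_b-p_{\hh(X)}$, so that $x=\E S$ is the excess risk. Since $\omega_{m-1}\ge0$ on $[-1,1]$ and $\max_bp_b\ge S$,
\[
\sum_{b\ne\hh(X)}p_b\big(1-\omega_{m-1}(p_b-p_{\hh(X)})\big)\le1-S\,\omega_{m-1}(S).
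\]
Thus $\E[S\,\omega_{m-1}(S)]\le2$. The function $t\,\omega_{m-1}(t)$ is convex on $[0,1]$, so Jensen's inequality and~\eqref{eq:omega} give $x\,e^{(m-1)\sqrt x}\le8$. Hence either $x\le8/m^2$ or $(m-1)\sqrt x\le2\log m$. For $m\ge3$ both alternatives imply the stated bound, and for $m=2$ the bound exceeds $1$. \qed

\end{document}
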